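\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Cantor}{{\{0,1\}^{\N}}}
\newcommand{\Baire}{{\N^{\N}}}
\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\cospec}{\operatorname{coSpec}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Sig}{\mathbf{\Sigma}^1_2}
\newcommand{\Pii}{\mathbf{\Pi}^1_2}
\newcommand{\res}{{\upharpoonright}}

\title{$\sigma$-Embeddability of compacta is a complete $\Sig$ quasi-order}
\author{Claude}
\date{Autonomous unpublished manuscript}

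\begin{document}
\maketitle

\begin{abstract}
A space $\sigma$-embeds into another if it is a countable union of subspaces that embed into it. Kihara and Pauly used point degree spectra to embed the countable subsets of $\omega_1$, ordered by inclusion, into the $\sigma$-embeddability order of metrizable compacta. We show that every $\Sig$ quasi-order is continuously reducible to this order, using only infinite dimensional Cantor manifolds with property $C$. This is optimal, because the order is itself $\Sig$. The same complexity occurs in every interval from a weakly to a strongly infinite dimensional compactum, but it does not occur below Pol's compactum. As an application, every $\Sig$ equivalence relation reduces to isometry of the Banach algebras of bounded Baire class two functions on compacta.
\end{abstract}

\section{Introduction}

\subsection*{Computability Theory}

\name{Miller} \cite{Mil} discovered that a point of the Hilbert cube $Q=[0,1]^\N$ need not have a Turing degree, and that the reals computed by such a point can form any countable Scott ideal. \name{Kihara} and \name{Pauly} \cite{KP} turned this into a tool for topology. Write $X\leq_\sigma Y$ if $X$ is a countable union of subspaces each homeomorphic to a subspace of $Y$. They showed that this holds exactly when, relative to some oracle, every degree of a point of $X$ is the degree of a point of $Y$. They then told spaces apart by the \emph{co-spectra} of their points, that is, by the ideals of reals which these points compute.

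\subsection*{Descriptive Set Theory}

Write $X\equiv_\sigma Y$, and call the spaces \emph{$\sigma$-homeomorphic}, if $X\leq_\sigma Y\leq_\sigma X$. For Polish spaces this relation governs Borel isomorphism at finite levels, and hence the isometry types of the algebras $\mathcal B^*_n(X)$ of bounded Baire class $n$ functions (Fact \ref{fact:borel}). Among uncountable compacta the least type is that of $\Cantor$ and the greatest is that of $Q$. The main theorem of \cite{KP} gives continuum many pairwise incomparable types in between. Its proof embeds the partial order $([\omega_1]^{\leq\omega},\subseteq)$. We know of no later progress on the following problem.

\begin{problem}
Which orders occur among the $\sigma$-homeomorphism types of compacta, and how hard is it to classify these types?
\end{problem}

Let $\mathcal K(Q)$ be the hyperspace of nonempty compact subsets of $Q$. Our main result is the following.

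\begin{theorem}\label{thm:main}
The quasi-order $\leq_\sigma$ on $\mathcal K(Q)$ is $\Sig$. Conversely, for every $\Sig$ quasi-order $R$ on $\Cantor$ there is a continuous map $a\mapsto K_a$ from $\Cantor$ to $\mathcal K(Q)$ such that
\[a\mathrel Rb\iff K_a\leq_\sigma K_b,\]
and each $K_a$ is an infinite dimensional Cantor manifold with property $C$.
\end{theorem}

Thus a quasi-order on $\Cantor$ is Borel reducible to $\leq_\sigma$ if and only if it is $\Sig$. Besides $([\omega_1]^{\leq\omega},\subseteq)$, this gives embeddings of $\mathcal P(\N)/\mathrm{fin}$ and of all partial orders of size $\aleph_1$.

For comparison, homeomorphism of compacta is a complete orbit equivalence relation (\name{Zielinski} \cite{Zie}), and complete analytic quasi-orders were found by \name{Louveau} and \name{Rosendal} \cite{LR}. One level higher, \name{Adams} and \name{Kechris} \cite{AK} showed that Borel reducibility of countable Borel equivalence relations is $\Sig$-complete as a set of pairs, and that all Borel quasi-orders reduce to it (see also \cite[Theorem 1.9.1]{CM}). Theorem \ref{thm:main} asserts completeness in the stronger sense, as a quasi-order.

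The construction can be carried out inside prescribed intervals.

\begin{theorem}\label{thm:interval}
Let $A$ be a weakly and $B$ a strongly infinite dimensional compactum. The spaces in Theorem \ref{thm:main} can be chosen so that $K_a\leq_\sigma B$, $K_a\not\leq_\sigma A$, and $K_a\leq_\sigma A\oplus K_b$ only if $a\mathrel Rb$. Hence, if $A\leq_\sigma B$, then $a\mapsto A\oplus K_a$ reduces $R$ to $\leq_\sigma$ on the compacta strictly between $A$ and $B$.
\end{theorem}

One might expect the same of every nontrivial interval above $\Cantor$. This is false. The following theorem applies to \name{Pol}'s compactum \cite{Pol}, which is not countable dimensional.

\begin{theorem}\label{thm:pol}
Let $Y$ be a compactum which is the union of a countable dimensional set and a Borel set admitting a continuous injection into $\Cantor$. Then every quasi-order that is Borel reducible to $\leq_\sigma$ on $\{K\in\mathcal K(Q):K\leq_\sigma Y\}$ is both $\Sig$ and $\Pii$.
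\end{theorem}

\subsection*{Summary of Results}

Section \ref{sec:spectra} restates the correspondence of \cite{KP} in the form that we need. In Section \ref{sec:real} we build a Polish space of points for which both the co-spectrum and the \emph{jump} are under control. In Section \ref{sec:labels} we use bushy trees to make the jump carry a real number as a label. Section \ref{sec:structure} proves Theorems \ref{thm:main} and \ref{thm:interval}. The space for $a$ consists of the points whose co-spectrum, viewed as an $\omega$-model, believes that their label is $R$-below $a$. Section \ref{sec:pol} proves Theorem \ref{thm:pol}. Numbered references to \cite{KP} follow the arXiv version.

\subsection*{Future work}

Kihara and Pauly also ask whether the types are densely ordered \cite[Section 3.2]{KP}. Theorem \ref{thm:interval} fills every interval from a weakly to a strongly infinite dimensional compactum. We do not settle the general question. In particular, we do not know whether some type is minimal above $\Cantor$.

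\section{Preliminaries}

\subsection{Computability Theory}

A \emph{real} is an element of $\Baire$. Fix a homeomorphism $\iota$ of $\Baire$ onto the irrationals in $[1/3,2/3]$, computable in both directions. We regard a real $r$ as the point $(\iota(r),0,0,\dots)$ of $Q$, and we code pairs of points by interleaving. For $\Gamma\subseteq Q\times Q$ put $\Gamma_x=\{y:(x,y)\in\Gamma\}$ and $\Gamma^y=\{x:(x,y)\in\Gamma\}$. We use effective compactness freely: projections of $\Pi^0_1$ subsets of $Q\times Q$ are $\Pi^0_1$, uniformly.

A \emph{name} of $x\in Q$ is an enumeration of the basic open sets (rational boxes) containing $x$. Write $y\leq_Mx$ if some Turing functional maps every name of $x$ to a name of $y$. On reals this is $\leq_T$. We have
\[y\leq_Mx\iff\Gamma_x=\{y\}\text{ for some $\Pi^0_1$ set }\Gamma\subseteq Q\times Q.\]
The implication from right to left is effective compactness. For the other, remove $O\times(Q\setminus\overline{O'})$ from $Q\times Q$ whenever the functional outputs $O'$ after reading finitely many basic sets with intersection $O$. It follows that $x\equiv_My$ if and only if $\Gamma_x=\{y\}$ and $\Gamma^y=\{x\}$ for a single $\Pi^0_1$ set $\Gamma$.

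For $X\subseteq Q$ let $[X]$ be the set of points $\equiv_M$-equivalent to a point of $X$. Points of $[\Cantor]$ are \emph{total}. The \emph{co-spectrum} $\cospec(x)$ is the set of reals $r\leq_Mx$. If it is closed under the Turing jump, then $x$ is not total.

Let $(U_n)_{n\in\N}$ list the c.e.\ open subsets of $Q$. As in \cite{GKN}, the \emph{jump} of $x$ is $J(x)=\{n:x\in U_n\}$. It computes a name of $x$. Also,
\begin{equation}\label{eq:jump}
y\leq_Mx\ \Longrightarrow\ J(y)\leq_TJ(x),
\end{equation}
because $\{x':\Gamma_{x'}\subseteq U_n\}$ is c.e.\ open uniformly in $n$.

For a real $u$, let $h(u)(\langle n,e\rangle)$ be $0$ if $\Phi_e^{u^{(n)}}(e)$ diverges, and one plus its running time otherwise. Then $h(u)\equiv_Tu^{(\omega)}$. The graph of $h$ is closed, since each column of $h(u)$ is checked against the previous one by closed conditions. Every arithmetical property of $u$ is decided by one value of $h(u)$, so it is clopen on this graph.

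The hyperjump $\mathcal O^p$ is the set of indices of well-founded $p$-computable trees on $\N$. By Kleene's basis theorem \cite{Sac}, every nonempty $\Sigma^1_1(p)$ set has a member computable in $\mathcal O^p$.

All these notions, and all the lemmas below, relativize to any oracle.

\subsection{Topology and Dimension}

All spaces are separable and metrizable; see \cite{Eng} for background. A space is \emph{countable dimensional} if it is a countable union of zero-dimensional subspaces, or equivalently if it is $\leq_\sigma\Cantor$.

A compactum is \emph{strongly infinite dimensional} if it has an infinite sequence of pairs of disjoint closed sets such that any sequence of separators of these pairs has a common point. Otherwise it is \emph{weakly infinite dimensional}. The latter property passes to closed subsets and finite sums.

A space has \emph{property $C$} if for any open covers $\mathcal U_n$ there are disjoint open families $\mathcal V_n$ refining $\mathcal U_n$ which together cover the space. Such a compactum is weakly infinite dimensional. An infinite dimensional compactum is a \emph{Cantor manifold} if no finite dimensional closed set disconnects it.

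\begin{fact}\label{fact:top}
\begin{enumerate}
\item (\name{Lelek} \cite{Lel}) Every Polish space has a metrizable compactification with countable dimensional remainder.
\item (\name{Olszewski} \cite{Ols}) There is a countable dimensional, infinite dimensional Cantor manifold $Z$. (Take the Cantor $\mathrm{ind}$-manifold of transfinite dimension $\omega+1$.)
\item (\name{Pol}'s argument \cite{Pol}) Suppose a compactum is $H\cup N$, where $N$ and all compact subsets of $H$ are countable dimensional. Then it has property $C$.
\end{enumerate}
\end{fact}

For (3), recall that a zero-dimensional subset is covered by a disjoint open family refining any given open cover. Use the covers $\mathcal U_{2n}$ for $N$, and the covers $\mathcal U_{2n+1}$ for the compact subset of $H$ that remains.

An \emph{$i$-separator} is a set $Q\setminus(U\cup V)$, where $U\supseteq\{x_i=0\}$ and $V\supseteq\{x_i=1\}$ are disjoint and open. For $D\subseteq\N$, a compact set $P\subseteq Q$ is \emph{$D$-essential} if it meets $\bigcap_{i\in D}L_i$ for every choice of $i$-separators $L_i$. This property passes to subsets of $D$.

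If $D$ is infinite, a $D$-essential set $P$ is strongly infinite dimensional, because every separator in $P$ of the traces of two opposite faces contains the trace of an $i$-separator. Conversely, every strongly infinite dimensional compactum has a $2\N$-essential copy in $Q$. To obtain it, use an embedding for the odd coordinates and Urysohn functions of the given pairs for the even ones.

The next lemma collects standard arguments on essential families (cf.\ \cite{RSW}).

\begin{lemma}\label{lem:ess}
Let $P$ be $D$-essential, and let $D_0,D_1,\dots$ be pairwise disjoint subsets of $D$.
\begin{enumerate}
\item If $L_i$ is an $i$-separator for $i\in D_0$, then $P\cap\bigcap_{i\in D_0}L_i$ is $(D\setminus D_0)$-essential.
\item For each $n$ there are $k\in\{0,1\}$ and $t\in[0,1]$ such that $P\cap\{x_n=t\}$ is $D_k$-essential.
\item Suppose that $D_0$ is infinite, that $F_1,F_2,\dots$ are closed, and that $P\setminus\bigcup_kF_k$ contains no strongly infinite dimensional compactum. Then $P\cap F_k$ is $D_k$-essential for some $k\geq1$.
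\end{enumerate}
Moreover:
\begin{enumerate}
\item[4.] For a $\Pi^0_1$ set $\Gamma\subseteq Q\times Q$ and a c.e.\ set $E\subseteq\N$, the set $\{x:\Gamma_x\text{ is $E$-essential}\}$ is $\Pi^0_1$, uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is immediate from the definition.

(2) First, a finite union of pairwise disjoint $D_k$-inessential compacta $P_l$ is $D_k$-inessential. Indeed, let the pairs $(U^l_i,V^l_i)_{i\in D_k}$ cover $P_l$, and take pairwise disjoint open sets $O_l\supseteq P_l$. The sets $U_i=\bigcap_lU^l_i\cup\bigcup_l(U^l_i\cap O_l)$, with $V_i$ defined likewise, give separators as required.

Now suppose (2) fails. By compactness, separators whose intersection misses a fibre also work for the nearby fibres. So $[0,1]$ splits into consecutive closed intervals $I_0,\dots,I_m$ such that each $P\cap\{x_n\in I_l\}$ is inessential for both $D_0$ and $D_1$. The union of these sets over even $l$ is $D_0$-inessential, and the union over odd $l$ is $D_1$-inessential. Hence $P$ is $(D_0\cup D_1)$-inessential, a contradiction.

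(3) Otherwise, for each $k\geq1$ choose separators $L_i$, $i\in D_k$, whose intersection misses $P\cap F_k$. Intersecting $P$ with all of them gives a $D_0$-essential compact subset of $P\setminus\bigcup_kF_k$.

(4) By compactness, $\Gamma_x$ is $E$-inessential if and only if it is covered by finitely many pairs $(U_i,V_i)$ as in the definition, for distinct $i\in E$, in which $U_i$ and $V_i$ are finite unions of basic open sets. This is a c.e.\ open condition on $x$.
\end{proof}

\section{Point Degree Spectra and $\sigma$-Embeddings}\label{sec:spectra}

The two lemmas of this section are variants of \cite[Lemmas 3.4 and 3.6]{KP}. The first is due to Miller.

\begin{lemma}\label{lem:almost}
For each real $r$, the set $\{x\in Q:r\not\leq_Mx\}$ is zero-dimensional, and $(x,r)$ is total for every $x$ in it.
\end{lemma}

\begin{proof}
If $r\not\leq_Mx$, then $x_n+\iota(r)$ is irrational for all $n$. The points with this property form a zero-dimensional set. For such a point, $(x,r)$ is equivalent to the join of $r$ with the Dedekind cuts of the numbers $x_n+\iota(r)$.
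\end{proof}

For a closed set $\Gamma\subseteq Q\times Q$, let $G(\Gamma)$ be the set of $x$ for which there is $y$ with $\Gamma_x=\{y\}$ and $\Gamma^y=\{x\}$. By compactness, $x\mapsto y$ is a topological embedding of $G(\Gamma)$. In particular $[Y]\leq_\sigma Y$ for every $Y\subseteq Q$, and the total points form a countable dimensional set. Conversely, if $\Gamma$ is the closure of the graph of an embedding $f$ defined on a subset of $Q$, then $\Gamma_x=\{f(x)\}$ and $\Gamma^{f(x)}=\{x\}$ on that subset.

The complement of $G(\Gamma)$ is the union of the open set $\{x:\Gamma_x=\emptyset\}$ and the closed sets
\[\{x:\exists x',y,y'\ \ (x,y),(x,y'),(x',y)\in\Gamma\text{ and }d(x,x')+d(y,y')\geq2^{-m}\},\qquad m\in\N.\]
So the relation $x\in G(\Gamma)$ is Borel in $(x,\Gamma)$. If $\Gamma$ is $\Pi^0_1$, then $Q\setminus G(\Gamma)$ is uniformly the union of a sequence of $\Pi^0_1$ sets.

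\begin{lemma}\label{lem:dict}
For $X,Y\subseteq Q$ consider the following assertions.
\begin{enumerate}
\item $X\leq_\sigma Y$.
\item There is a real $r$ such that every nontotal $x\in X$ with $r\leq_Mx$ lies in $[Y]$.
\end{enumerate}
Then (1) implies (2). If $Y$ contains a Cantor set, then (2) implies (1).
\end{lemma}

\begin{proof}
Assume (1). Choose $r$ so that the closures of the graphs of the countably many embeddings are all $\Pi^0_1(r)$. For each $x\in X$ there is then $y\in Y$ with $(x,r)\equiv_M(y,r)$. If $x$ is nontotal and $r\leq_Mx$, then $(y,r)$ is nontotal. By Lemma \ref{lem:almost} we get $r\leq_My$, and so $x\equiv_My$.

Assume (2). Each point of $X\setminus[Y]$ is total or does not compute $r$. So $X\setminus[Y]$ is countable dimensional, and it $\sigma$-embeds into a Cantor set. Since $[Y]\leq_\sigma Y$, we obtain (1).
\end{proof}

By Lemma \ref{lem:almost}, a nontotal pair $(x,r)$ with $r$ a real is equivalent to $x$. Therefore
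\begin{equation}\label{eq:absorb}
X\times\Cantor\leq_\sigma X\oplus\Cantor\qquad\text{for every }X\subseteq Q.
\end{equation}

\begin{proposition}\label{prop:upper}
The relation $\leq_\sigma$ on $\mathcal K(Q)$ is $\Sig$.
\end{proposition}

\begin{proof}
We have $K\leq_\sigma L$ if and only if there are closed sets $\Gamma_n\subseteq Q\times L$ such that every $x\in K$ lies in some $G(\Gamma_n)$.
\end{proof}

\section{Realizing Co-spectra and Jumps}\label{sec:real}

This section is devoted to the following lemma.

\begin{lemma}[Realization Lemma]\label{lem:real}
Let $A,B\subseteq Q$ be $\Pi^0_1$ sets, where $A$ is weakly infinite dimensional and $B$ is $2\N$-essential. There are a $G_\delta$ set $W\subseteq B\setminus[A]$ and a bijection $s:W\to(\Baire)^\N$ with the following properties, where $s(x)=(s_n)_{n\in\N}$.
\begin{enumerate}
\item Preimages of open sets under $s$ are $F_\sigma$ in $W$.
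\item Each $s_n$ lies in $\cospec(x)$, and each member of $\cospec(x)$ is arithmetical in some $s_0\oplus\dots\oplus s_n$.
\item $s(x)\leq_TJ(x)\leq_T\bigoplus_n(s_0\oplus\dots\oplus s_n)^{(\omega)}$.
\item Connected subsets of $W$ have at most one point.
\end{enumerate}
\end{lemma}

Two ideas come from \name{Miller} \cite[Lemmas 6.2 and 9.2]{Mil}: making every computed real appear as a coordinate, and coding at locations which depend on earlier coordinates. In \cite[Section 5]{KP} they are combined with leftmost choices to obtain Polish spaces. We find the locations by Lemma \ref{lem:ess} instead of the recursion theorem, and we decide the jump along the way, as in Friedberg's jump inversion. Points were also constructed by shrinking infinite dimensional compacta in \cite{Zap,Kih}.

\subsection{Construction}

Choose, computably, pairwise distinct even numbers $j_e$ for $e\in\N$ and $\ell_\sigma$ for $\sigma\in\N^{<\N}$. Put $D_\sigma=\{\ell_\tau:\tau\text{ extends }\sigma\}$. Then $D_\sigma$ is the disjoint union of $\{\ell_\sigma\}$ and the infinite sets $D_{\sigma k}$, $k\in\N$.

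Let $(\Delta_e)$ list the $\Pi^0_1$ subsets of $Q\times[1/3,2/3]$. Given $e$, write $j=j_e$ and consider the c.e.\ open sets
\[U=\{x:x_j<1\text{ and }\forall t\in(\Delta_e)_x\ x_j<t\},\qquad V=\{x:x_j>0\text{ and }\forall t\in(\Delta_e)_x\ x_j>t\}.\]
Find computable functions $f,g\geq0$ with $U=\{f>0\}$ and $V=\{g>0\}$, and put $L_e=\{f=g\}$. The face $\{x_j=0\}$ lies in $U\setminus V$, and the opposite face lies in $V\setminus U$. So $L_e$ is a $\Pi^0_1$ $j$-separator. If $(\Delta_e)_x=\{t\}$ and $x_j\neq t$, then $x$ lies in exactly one of $U,V$, and hence not in $L_e$.

Put $P_\emptyset=B\cap\bigcap_eL_e$. This set is $\Pi^0_1$ and $D_\emptyset$-essential, and
\begin{equation}\label{eq:diag}
\text{if $x\in P_\emptyset$ and $r\in\cospec(x)$, then $\iota(r)$ is a coordinate of $x$.}
\end{equation}

Let $(\Gamma_n)$ list the $\Pi^0_1$ subsets of $Q\times A$, so that $[A]=\bigcup_nG(\Gamma_n)$. For $m\equiv2,3\pmod4$ choose uniformly $\Pi^0_1$ sets $F^m_k$, with $F^m_0=\emptyset$, such that
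\[F^{4n+2}_1=Q\setminus U_n,\qquad\bigcup_{k\geq2}F_k^{4n+2}=U_n,\qquad\bigcup_{k\geq1}F_k^{4n+3}=Q\setminus G(\Gamma_n).\]
Since $G(\Gamma_n)$ embeds into $A$, in both cases $Q\setminus\bigcup_kF^m_k$ contains no strongly infinite dimensional compactum.

Given a sequence $\vec s=(s_n)$ of reals, we define the \emph{run} on $\vec s$. Its state before step $m$ is a pair $(\sigma,P)$, where $|\sigma|=m$ and $P$ is $D_\sigma$-essential. The first state is $(\emptyset,P_\emptyset)$. Step $m$ selects a number $k$ and passes to a state $(\sigma k,P')$ as follows.
\begin{enumerate}
\item[(a)] If $m=4n$, select $k=0$ and put $P'=P\cap\{y_{\ell_\sigma}=\iota(s_n)\}$.
\item[(b)] If $m=4n+1$, let $T_k$ be the closed set of those $t$ for which $P\cap\{y_n=t\}$ is $D_{\sigma k}$-essential. Select the least $k\in\{0,1\}$ with $T_k\neq\emptyset$, and put $P'=P\cap\{y_n=\min T_k\}$.
\item[(c)] If $m=4n+2$ or $m=4n+3$, select the least $k$ such that $P\cap F^m_k$ is $D_{\sigma k}$-essential, and put $P'=P\cap F^m_k$.
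\end{enumerate}
By items (1), (2) and (3) of Lemma \ref{lem:ess}, respectively, each step can be carried out and produces a $D_{\sigma k}$-essential set. The compacta decrease, and by (b) they shrink to a single point $x(\vec s)$. Let $W$ be the set of all these points. The steps $4n+3$ ensure $W\subseteq B\setminus[A]$.

\subsection{Recovering the Run from Its Limit}

For a string $\sigma$, let $I_\sigma$ be the finite set of coordinates fixed by the steps along $\sigma$. It consists of $\ell_{\sigma\res4n}$ for $4n<|\sigma|$ and of $n$ for $4n+1<|\sigma|$. For $x\in Q$ put
\[P(\sigma,x)=\{y\in P_\emptyset:y_i=x_i\text{ for all }i\in I_\sigma\}\cap\bigcap\{F^m_{\sigma(m)}:m<|\sigma|,\ m\equiv2,3\ (\mathrm{mod}\ 4)\}.\]
The relation $y\in P(\sigma,x)$ is $\Pi^0_1$ uniformly in $\sigma$. If the run on $\vec s$ passes through $\sigma$, its compactum there is $P(\sigma,x(\vec s))$.

Let $E_{\sigma k}$ be the set of $x$ for which the rule of step $|\sigma|$, applied to $P(\sigma,x)$, selects $k$. For fixed $\sigma$ these sets are pairwise disjoint. By Lemma \ref{lem:ess}(4), each is uniformly a difference of two $\Pi^0_1$ sets. Hence $E^*_\sigma=\bigcap_{0<m\leq|\sigma|}E_{\sigma\res m}$ is $F_\sigma$.

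Let $H_{\sigma k}$ be the set of $x$ which obey this step, in the following sense.
\begin{itemize}
\item In case (a), $x_{\ell_\sigma}$ lies in the range of $\iota$.
\item In case (b), $x_n$ is the least element of the set $T_k$ formed from $P(\sigma,x)$.
\item In case (c), $x\in F^{|\sigma|}_k$.
\end{itemize}
Each $H_{\sigma k}$ is $G_\delta$. In case (b) this holds because ``$t\in T_k$'' is closed in $(x,t)$. Thus ``$x_n\in T_k$'' is closed, and ``some $t<x_n$ lies in $T_k$'' is $F_\sigma$.

\begin{proof}[Proof of Lemma \ref{lem:real}]
We claim that
\begin{equation}\label{eq:W}
W=P_\emptyset\cap\bigcap_{\sigma\neq\emptyset}\bigl((Q\setminus E^*_\sigma)\cup H_\sigma\bigr).
\end{equation}
If $x=x(\vec s)$, then $x\in E^*_\sigma$ exactly for the strings $\sigma$ on the run, and $x\in H_\sigma$ for these.

Conversely, let $x$ belong to the right-hand side. Suppose inductively that $x\in E^*_\sigma\cap P(\sigma,x)$, and that $(\sigma,P(\sigma,x))$ is the state of the run on the inputs found so far. The next step selects some $k$. Then $x\in E^*_{\sigma k}$, and therefore $x\in H_{\sigma k}$. In case (a), take $s_n=\iota^{-1}(x_{\ell_\sigma})$ as the next input. In every case the next state is $(\sigma k,P(\sigma k,x))$, and its compactum contains $x$. The induction yields $\vec s$ with $x=x(\vec s)$, which proves \eqref{eq:W}.

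So $W$ is $G_\delta$. Moreover, $x(\vec s)$ determines $\vec s$, by the formula
\begin{equation}\label{eq:read}
s_n=\iota^{-1}(x_{\ell_\sigma})\qquad\text{for the unique $\sigma$ of length $4n$ with }x\in E^*_\sigma.
\end{equation}
Let $s$ be the inverse of $\vec s\mapsto x(\vec s)$.

(1) By \eqref{eq:read}, each map $x\mapsto s_n$ is continuous on each of countably many $F_\sigma$ sets covering $W$.

(2) and (3). Formula \eqref{eq:read} gives $s_n\leq_Mx$. Since $J(x)$ uniformly decides whether $x\in E^*_\sigma$, it also gives $s(x)\leq_TJ(x)$.

Suppose a real $p$ computes the coordinate values fixed before some step of type (b) or (c). Then the current compactum is $\Pi^0_1(p)$. By Lemma \ref{lem:ess}(4), $p'$ uniformly finds the selected $k$ and, in case (b), a name of $\min T_k$. Hence the first $4n+4$ steps are uniformly computable from $(s_0\oplus\dots\oplus s_n)^{(4n+4)}$. These steps fix $x_n$, so \eqref{eq:diag} gives the second half of (2). They also decide whether $x\in U_n$, which gives the second half of (3).

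(4) Let $X\subseteq W$ be connected, and suppose that $s_0,\dots,s_{n-1}$ are constant on $X$. The runs of all points of $X$ then reach the same $\sigma$ of length $4n$. The continuous function $x_{\ell_\sigma}$ takes only irrational values on $X$, so it is constant, and hence so is $s_n$. By induction, $s$ is constant on $X$.
\end{proof}

\section{Incomparable Avoidance Problems}\label{sec:labels}

We next assign to each $c\in\Cantor$ a closed mass problem, in such a way that a suitable solution of one problem solves none of the others. Define computable sequences by $q_0=1$ and
\[m_k=\prod_{j<k}n_j,\qquad f_k=(k+1)m_k,\qquad n_k=q_kf_k+1,\qquad q_{k+1}=(n_k+1)q_k.\]
Let $\Lambda_c\subseteq\N$ be the set of codes of the finite initial segments of $c$. If $c\neq a$, then $\Lambda_c\setminus\Lambda_a$ is infinite.

\begin{definition}
For a real $v$, a value is \emph{$v$-forbidden at $k$} if it equals $\Phi^v_e(\langle k,i\rangle)$ for some $e\leq k$ and $i<m_k$. There are at most $f_k$ such values. Let $\Av(c,v)$ be the set of reals $z$ such that $z(k)=0$ for $k\notin\Lambda_c$, while for $k\in\Lambda_c$ the value $z(k)$ is less than $n_k$ and not $v$-forbidden at $k$.
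\end{definition}

The relation $z\in\Av(c,v)$ is closed in $(c,v,z)$.

\begin{lemma}\label{lem:labels}
Let $a\in\Cantor$ and $a\leq_Tv$. There is $z\in\Av(a,v)$ such that, whenever $c\neq a$ and $c\leq_Tv\leq_Tv^*$, no member of $\Av(c,v^*)$ is computable in $v\oplus z$.
\end{lemma}

The proof uses the bushy tree method of Kumabe and of \cite{AKLS}. \name{Khan} and \name{Miller} \cite{KM} survey the method, and they obtain pairs of incomparable classes of bounded diagonally noncomputable functions in a similar way.

\begin{proof}
Let $T$ be the $v$-computable tree of all strings $\tau$ with $\tau(k)<n_k$ for $k\in\Lambda_a$ and $\tau(k)=0$ for $k\notin\Lambda_a$. It has at most $m_k$ nodes of length $k$. Put $\beta_k=f_k$ for $k\in\Lambda_a$, and $\beta_k=0$ otherwise. Every node of length $k$ has more than $q_k\beta_k$ immediate successors.

For $S\subseteq T$ and $p\geq1$, let $\cl_p(S)$ be the least superset of $S$ which contains a node $\tau$ whenever it contains more than $p\beta_{|\tau|}$ of its immediate successors. This set shrinks as $p$ grows, and it is uniformly $v$-c.e.\ if $S$ is. We need two properties.
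\begin{enumerate}
\item[(i)] $\cl_{tp}(S_1\cup\dots\cup S_t)\subseteq\cl_p(S_1)\cup\dots\cup\cl_p(S_t)$. Indeed, by the pigeonhole principle the right-hand side is closed under the rule for $tp$.
\item[(ii)] Every $\tau\in\cl_p(S')\setminus\cl_p(S)$ has an extension in $S'\setminus\cl_p(S)$. Indeed, if $\tau\notin S'$, then more than $p\beta_{|\tau|}$ of its successors entered $\cl_p(S')$ earlier. One of them is outside $\cl_p(S)$, and we apply induction.
\end{enumerate}

A \emph{condition} is a pair $(\tau,S)$, where $S\subseteq T$ is closed under extensions and $\tau\in T\setminus\cl_{q_{|\tau|}}(S)$. We extend conditions by lengthening $\tau$ and enlarging $S$. A condition $(\tau,S)$ can always be lengthened by one digit, since some successor of $\tau$ lies outside $\cl_{q_{|\tau|}}(S)$. The first condition is $(\emptyset,S_0)$, where $S_0$ consists of the nodes which take a $v$-forbidden value at some $k\in\Lambda_a$. It is a condition because $\cl_1(S_0)=S_0$.

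For a Turing functional $\Phi$ put $S_{k,j}=\{\rho\in T:\Phi^{v\oplus\rho}(k){\downarrow}=j\}$. We define a partial $v$-computable function $\psi_\Phi$. If $k\notin\Lambda_a$ and $\tau$ is the $i$-th node of length $k$, counting from $0$, then $\psi_\Phi(\langle k,i\rangle)$ is the first $j<n_k$ found with $\tau0\in\cl_{q_k}(S_{k,j})$.

There are countably many pairs $(\Phi,c)$ with $c\neq a$ and $c\leq_Tv$. We act for each of them infinitely often, as follows. Lengthen the current condition to a condition $(\tau,S)$ whose length $k$ lies in $\Lambda_c\setminus\Lambda_a$. Let $\tau$ be the $i$-th node of length $k$. Since $\beta_k=0$, we have $\tau0\notin\cl_{q_k}(S)$.

\emph{Case 1: $\psi_\Phi(\langle k,i\rangle)=j$.} By (ii), $\tau0$ has an extension $\rho\in S_{k,j}\setminus\cl_{q_k}(S)$. Pass to $(\rho,S)$.

\emph{Case 2: $\psi_\Phi(\langle k,i\rangle)$ is undefined.} Then $\tau0\notin\cl_{q_k}(S_{k,j})$ for all $j<n_k$. Pass to $(\tau0,S\cup\bigcup_{j<n_k}S_{k,j})$. This is a condition by (i), since $q_{k+1}=(n_k+1)q_k$.

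Let $z$ be the union of the strings in this sequence of conditions. No initial segment of $z$ belongs to any of the sets $S$ used. In particular $z\in\Av(a,v)$.

Suppose that $z^*=\Phi^{v\oplus z}\in\Av(c,v^*)$, with $c$ and $v^*$ as in the statement. Since $v\leq_Tv^*$, we have $\psi_\Phi=\Phi_e^{v^*}$ for some $e$. Consider an action for $(\Phi,c)$ at a level $k\geq e$. In Case 1, $z^*(k)$ is $v^*$-forbidden at $k$. In Case 2, $z^*(k)\geq n_k$. Both are impossible, because $k\in\Lambda_c$.
\end{proof}

\section{Structure of $\sigma$-Homeomorphism Types}\label{sec:structure}

We prove Theorems \ref{thm:main} and \ref{thm:interval} together. For Theorem \ref{thm:main} alone, take $A$ to be a point and $B=Q$. We may assume that $A,B\subseteq Q$ and that $B$ is $2\N$-essential. Write
\[c\mathrel Rd\iff\exists w\,\forall p\ \theta(c,d,w,p),\]
where $w$ and $p$ range over reals and $\theta$ is arithmetical in some oracle. Enlarge the oracle so that $A$ and $B$ are $\Pi^0_1$ in it. \emph{All computability notions in this section are relative to this oracle.} Let $W$ and $s$ be given by Lemma \ref{lem:real}.

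\subsection{Construction}

For a set $M$ of reals, let $R_M$ be the reflexive transitive closure of the relation
\[\{(c,d)\in(M\cap\Cantor)^2:\exists w\in M\ \forall p\in M\ \theta(c,d,w,p)\}\]
on $M\cap\Cantor$. For a sequence $u=(u_n)$ in $\Cantor$, which we identify with its join, let $M(u)$ be the set of reals computable in some $u_n$.

Call $(u,v,z)$ a \emph{datum} if
\[u_n'\leq_Tu_{n+1}\text{ for all }n,\qquad v=h(u),\qquad z\in\Av(u_0,v).\]
Its \emph{label} is $u_0$. We identify a datum with the sequence of reals $s_n=v(n)^\frown z(n)^\frown u_n$. The data form a closed subset of $(\Baire)^\N$, on which all arithmetical properties of $u$ are clopen. If $x\in W$ and $s(x)$ is the datum $(u,v,z)$, then Lemma \ref{lem:real}(2) and (3) give
\begin{equation}\label{eq:inv}
\cospec(x)=M(u),\qquad J(x)\equiv_Tv\oplus z.
\end{equation}
In particular, $x$ is not total. For $a\in\Cantor$ define
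\[X_a=\{x\in W:s(x)\text{ is a datum }(u,v,z),\ a\in M(u),\text{ and }u_0\mathrel{R_{M(u)}}a\}.\]

\begin{lemma}\label{lem:pos}
If $a\mathrel Rb$, then $X_a\setminus X_b$ is zero-dimensional.
\end{lemma}

\begin{proof}
Take $w$ with $\forall p\ \theta(a,b,w,p)$. Let $x\in X_a$ have datum $(u,v,z)$, and suppose $b\oplus w\leq_Mx$. By \eqref{eq:inv}, the reals $a,b,w$ all lie in $M(u)$. So $u_0\mathrel{R_{M(u)}}a\mathrel{R_{M(u)}}b$, and $x\in X_b$. Now apply Lemma \ref{lem:almost}.
\end{proof}

\begin{lemma}\label{lem:neg}
For every $a\in\Cantor$ and every real $r$ there is $x\in X_a$ with $r\leq_Mx$ such that $x\in[X_b]$ only if $a\mathrel Rb$.
\end{lemma}

\begin{proof}
Put $u_0=a$, $u_1=\mathcal O^{a\oplus r}$, and $u_{n+1}=\mathcal O^{u_n}$ for $n\geq1$. Let $M=M(u)$ and $v=h(u)$. By Kleene's basis theorem, every nonempty set which is $\Sigma^1_1$ in a member of $M$ meets $M$. Since $R$ is reflexive and transitive, it follows that $R_M\subseteq R$. Take $z\in\Av(a,v)$ from Lemma \ref{lem:labels}, and let $x\in W$ be the point with datum $(u,v,z)$. Then $x\in X_a$ and $r\leq_Mx$.

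Suppose $x\equiv_My\in X_b$. Let $(u^*,v^*,z^*)$ be the datum of $y$, and let $c=u^*_0$ be its label. By \eqref{eq:inv}, $M(u^*)=M$. Hence $c\mathrel{R_M}b$, and so $c\mathrel Rb$. It remains to show that $c=a$.

\begin{claim}
$v\leq_Tv^*$.
\end{claim}

Call $\langle e,n\rangle$ an index of $\Phi_e^{u^*_n}$ if this function is total. Every member of $M$ has an index. For $p\in M$, a $p$-computable tree is well-founded if and only if it has no path in $M$. So the relation ``$i$ is an index of some $p$ and $j$ is an index of $\mathcal O^p$'' is arithmetical in $u^*$. Starting from indices of $u_0$ and $u_1$, a fixed finite jump of $u^*$ can therefore find indices of all the $u_n$ in turn. Thus $u$ is arithmetical in $u^*$, and $u^{(\omega)}\leq_T(u^*)^{(\omega)}$. This proves the claim.

We also have $c\leq_Tv$, because $c\in M$. Finally, $z^*\in\Av(c,v^*)$, and \eqref{eq:jump} and \eqref{eq:inv} give
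\[z^*\leq_TJ(y)\leq_TJ(x)\leq_Tv\oplus z.\]
By the choice of $z$, we conclude that $c=a$.
\end{proof}

\subsection{Compactification}

\begin{lemma}\label{lem:compact}
There is a continuous map $a\mapsto K_a$ into $\mathcal K(Q)$ such that $K_a\equiv_\sigma X_a\oplus\Cantor$, and each $K_a$ is an infinite dimensional Cantor manifold with property $C$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of all $(a,\langle e,n\rangle,x)\in\Cantor\times\N\times W$ such that $s(x)$ is a datum $(u,v,z)$ with $\Phi_e^{u_n}=a$ and $u_0\mathrel{R_{M(u)}}a$. The statement
\[\text{``$\Phi^{u_n}_e$ is an element $d$ of $\Cantor$, and $u_0\mathrel{R_{M(u)}}d$''}\]
is arithmetical in $u$, and so is each statement $\Phi_e^{u_n}(i)=j$. Hence $Y$ is defined by a closed condition on $(a,\langle e,n\rangle,s(x))$. By Lemma \ref{lem:real}(1), $Y$ is $G_\delta$, and thus Polish.

Let $\pi:Y\to\Cantor$ be the first projection, and put $Y_a=\pi^{-1}\{a\}$. This is a countable sum of subspaces of $X_a$ which cover $X_a$. So $Y_a\equiv_\sigma X_a$, and $Y_a\neq\emptyset$ by Lemma \ref{lem:neg}. Compact subsets of $Y_a$ are zero-dimensional by Lemma \ref{lem:real}(4).

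Let $\gamma Y\subseteq Q$ be a compactification of $Y$ with countable dimensional remainder. Let $F$ be the closure of $\{(\pi(y),y):y\in Y\}$ in $\Cantor\times\gamma Y$. Since $\pi$ is continuous, the section $F_a$ meets $Y$ exactly in $Y_a$. For each binary string $\tau$, choose a finite $2^{-|\tau|}$-dense subset $N_\tau$ of $\bigcup\{F_b:b\text{ extends }\tau\}$. Put
\[F'_a=(F_a\times\{0\})\cup\bigcup_n\bigl(N_{a\res n}\times\{2^{-n}\}\bigr).\]
This set is compact because $F$ is closed. It is the union of a copy of $Y_a$ and a countable dimensional set. If $a\res n=b\res n$, then $F'_a$ and $F'_b$ are within Hausdorff distance $2^{1-n}$. So $F'_a$ depends continuously on $a$.

Take $Z$ from Fact \ref{fact:top}(2), and put
\[C_a=\{(t,ty):t\in[0,1],\ y\in F'_a\},\qquad K_a=C_a\times Z.\]
Thus $C_a$ is the cone over $F'_a$. We place all the $K_a$ in $Q$ by one embedding of the ambient product, and then $a\mapsto K_a$ is continuous.

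The space $K_a$ is the union of a countable dimensional set and a copy of $Y_a\times(0,1]\times Z$. Compact subsets of the latter are countable dimensional, so $K_a$ has property $C$ by Fact \ref{fact:top}(3). Since $(0,1]\times Z\leq_\sigma\Cantor$, formula \eqref{eq:absorb} gives $K_a\leq_\sigma X_a\oplus\Cantor$. The reverse inequality is clear.

Finally, suppose that $L\subseteq K_a$ is closed and finite dimensional, and that $K_a\setminus L$ is the union of disjoint nonempty open sets $U$ and $V$. For each $p\in C_a$, the set $(\{p\}\times Z)\setminus L$ is nonempty and connected. So it meets exactly one of $U,V$. The projections of $U$ and $V$ then disconnect the cone $C_a$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:interval}]
The upper bound is Proposition \ref{prop:upper}. Take the spaces $K_a$ from Lemma \ref{lem:compact}. Since $X_a\subseteq B$ and $B$ contains a Cantor set, $K_a\leq_\sigma B$. If $a\mathrel Rb$, then $K_a\leq_\sigma K_b$ by Lemma \ref{lem:pos}.

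Conversely, suppose $K_a\leq_\sigma A\oplus K_b$. Then $X_a\leq_\sigma A\cup X_b\cup\Cantor$. Take $r$ as in Lemma \ref{lem:dict}(2), and then $x$ as in Lemma \ref{lem:neg}. The point $x$ is not total, and it is not in $[A]$ because it lies in $W$. Hence $x\in[X_b]$, and $a\mathrel Rb$. The same argument without $X_b$ shows that $K_a\not\leq_\sigma A$.

In particular, we have shown that $B$ does not $\sigma$-embed into any weakly infinite dimensional compactum. As $A\oplus K_a$ is such a compactum, it lies strictly between $A$ and $B$ whenever $A\leq_\sigma B$.
\end{proof}

\subsection{Orders, Borel Isomorphisms and Banach Algebras}

An \emph{$n$-th level Borel isomorphism} is a bijection which preserves $\mathbf\Sigma^0_{n+1}$ sets in both directions. The following is Theorem 3.5 of \cite{KP} together with the remarks after it. It rests on \cite{Jay,MR,PS}.

\begin{fact}\label{fact:borel}
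For Polish spaces $X,Y$ and $n\geq2$, the following are equivalent: $X\equiv_\sigma Y$; the spaces $\N\times X$ and $\N\times Y$ are $n$-th level Borel isomorphic; the algebras $\mathcal B^*_n(\N\times X)$ and $\mathcal B^*_n(\N\times Y)$ are linearly isometric.
\end{fact}

\begin{corollary}
\begin{enumerate}
\item $\sigma$-Homeomorphism of compacta is a complete $\Sig$ equivalence relation.
\item For each $n\geq2$, every $\Sig$ equivalence relation on $\Cantor$ is continuously reducible to $n$-th level Borel isomorphism of compacta $K$, and to linear isometry of their algebras $\mathcal B^*_n(K)$.
\item The orders $\mathcal P(\N)/\mathrm{fin}$ and $([\omega_1]^{\leq\omega},\subseteq)$, and all partial orders of size at most $\aleph_1$, embed into the $\sigma$-homeomorphism types of compacta. Under the continuum hypothesis, a partial order embeds if and only if its size is at most $2^{\aleph_0}$.
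\end{enumerate}
\end{corollary}

\begin{proof}
(1) Apply Theorem \ref{thm:main} to equivalence relations.

(2) Use $a\mapsto(\omega+1)\times K_a$. Both this compactum and $\N\times K_a$ are disjoint unions of $\aleph_0$ closed copies of $K_a$. The resulting bijection preserves $\mathbf\Sigma^0_{n+1}$ sets and Baire class $n$ functions in both directions. Now apply Fact \ref{fact:borel}.

(3) Inclusion modulo finite sets is Borel, and every partial order of size at most $\aleph_1$ embeds into $\mathcal P(\N)/\mathrm{fin}$ by \name{Parovi\v{c}enko}'s theorem \cite{Par}. For $[\omega_1]^{\leq\omega}$, put $a\mathrel Rb$ if $a=b$, or if $a$ and $b$ code countable families of well-orders and each member of the first is isomorphic to a member of the second. This is a $\Sig$ quasi-order. Lastly, there are only $2^{\aleph_0}$ compacta.
\end{proof}

\section{Below Pol's Compactum}\label{sec:pol}

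Pol's compactum is a compactification, with countable dimensional remainder, of a Polish subspace of $Q$ on which the first coordinate is injective and takes values in a Cantor set \cite{Pol,RSW}. It therefore satisfies the hypothesis of Theorem \ref{thm:pol}. We use \name{Martin}'s theorem \cite{Mar} that a Turing invariant Borel subset of $\Cantor$ either contains a cone $\{t:t\geq_Tr\}$ or is disjoint from one.

\begin{proof}[Proof of Theorem \ref{thm:pol}]
Assume $Y\subseteq Q$. Let $Y_0\subseteq Y$ be the Borel set, and let $\pi:Y_0\to\Cantor$ be the injection. Work relative to an oracle in which the closure of the graph of $\pi$ is $\Pi^0_1$. Then $\pi(y)\leq_My$ for all $y\in Y_0$. For $K,L\in\mathcal K(Q)$ put
\[S(K,L)=\{t\in\Cantor:\text{ some nontotal }y\in Y_0\cap[K]\setminus[L]\text{ satisfies }\pi(y)\leq_Tt\leq_My\}.\]
This set is Turing invariant. The set $\pi[Y_0]$ and the map $\pi^{-1}$ are Borel by the Lusin--Souslin theorem, and $\pi(y)$ has to be one of the countably many reals computable in $t$. Hence the relation $t\in S(K,L)$ is Borel in $(t,K,L)$.

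\begin{claim}
If $K\leq_\sigma Y$ and $L$ is uncountable, then $K\leq_\sigma L$ if and only if $S(K,L)$ is disjoint from a cone.
\end{claim}

If $K\leq_\sigma L$, then $[K]\leq_\sigma L$. By Lemma \ref{lem:dict}, some $r$ is computed by no nontotal point of $[K]\setminus[L]$. So $S(K,L)$ misses the cone above $r$.

Conversely, suppose that $S(K,L)$ misses the cone above $r\in\Cantor$. We have $K\leq_\sigma Y_0\cup\Cantor$. By Lemma \ref{lem:dict} we may enlarge $r$ so that each nontotal $x\in K$ with $r\leq_Mx$ is equivalent to some $y\in Y_0$. Such an $x$ lies in $[L]$, since otherwise $r\oplus\pi(y)\in S(K,L)$. Lemma \ref{lem:dict} now gives $K\leq_\sigma L$, and the claim follows.

By Martin's theorem, $S(K,L)$ is disjoint from a cone if and only if it contains none. Hence, for $K\leq_\sigma Y$, the relation $K\leq_\sigma L$ is equivalent to
\[K\text{ is countable}\quad\text{or}\quad\bigl(L\text{ is uncountable and }\forall r\ \exists t\geq_Tr\ \ t\notin S(K,L)\bigr).\]
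This condition is $\Pii$. Together with Proposition \ref{prop:upper}, this proves the theorem.
\end{proof}

Some $\Sig$ quasi-orders are not $\Pii$: for example, collapse a properly $\Sig$ set to a single class. So in Theorem \ref{thm:interval} the hypothesis on $B$ cannot be weakened to $B\not\leq_\sigma A$, even for $A=\Cantor$.

\end{document}
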